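\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bM}{\overline{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Jacobians of hyperelliptic genus 4 curves on abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jacobian of a smooth hyperelliptic genus~$4$ curve on an abelian
surface $A$ contains $\hat A$ and a complementary surface $\hat B$. We
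determine $B$ for every $A$. The involution $A\mapsto B$ and duality
generate a dihedral group of order~$8$, and $B\cong\hat A$ for exactly
four polarised surfaces. This corrects a theorem of Bor\'owka and
Sankaran. We also find exactly which surfaces contain such a curve,
and which sets of ten points in $\PP^1$ occur as branch loci.
\end{abstract}
\maketitle

\section{Introduction}

Smooth hyperelliptic curves on general complex abelian surfaces have
genus between $2$ and~$5$: see \cite{BOPY,BO}. In genus~$2$ the surface
is the Jacobian. In genus $3$ and~$5$ the curves are \'etale covers of
genus~$2$ curves, and their Jacobians can be decomposed using
automorphisms, as in the work of P.~Bor\'owka and A.~Ortega \cite{BO}
and of K.~Honigs and P.P.~Sarmah \cite{HS}. For recent results on
singular curves see \cite{BGS}. In genus~$4$ there is no covering group
to help. P.~Bor\'owka and G.K.~Sankaran \cite{BS} proved that a general
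$(1,3)$-polarised surface $A$ contains one such curve up to translation,
the $(1,3)$ theta divisor $C_A$. Its Jacobian contains $\hat A$ and a
complementary $(1,3)$-polarised surface $\hat B$, and we call $B$ the
\emph{partner} of $A$. Their main theorem, \cite[Theorem~3.8]{BS},
asserts that the partner is always $\hat A$.

In this paper we show that this assertion is false, and we compute the
partner of every surface. Our tool is the quartic model of the Kummer
surface of $A$, due to I.~Naruki \cite{Na} and to W.~Barth and I.~Nieto
\cite{BN}, in which $C_A/\pm1$ becomes a line.

Section~\ref{sect:prelim} collects background on embedded curves, on a
configuration of ten points and on lines in $\PP^3$.
Section~\ref{sect:main} begins by removing the generality assumption
from the uniqueness theorem of \cite{BS}: the smooth curve exists if and
only if $A$ has no elliptic curve of degree at most~$2$, and is then
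unique (Theorem~\ref{thm:exist}). Next we describe the branch loci, both
parametrically and by a rank condition on fifteen binary quartics
(Theorem~\ref{thm:ten}). This answers a question asked in \cite{BS}.

The main result is Theorem~\ref{thm:main}. Two sets of six numbers are
attached to $A$: the squares of the Klein coordinates of the line
$C_A/\pm1$, and the coefficients of the Kummer quartic. \emph{Passing
from $A$ to its partner exchanges them.} The partner involution and
duality generate a dihedral group of order~$8$. We deduce that
$B\cong\hat A$ for exactly four surfaces, which we list
(Theorem~\ref{thm:four}). For these the two complementary surfaces are
isomorphic, which answers another question from \cite{BS}. For very
general $A$, the partner is not even isogenous to $A$
(Theorem~\ref{thm:general}).

\section{Preliminaries}\label{sect:prelim}

We work over $\CC$. Isomorphisms of polarised surfaces respect the
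polarisations, and $\hat A$ carries the dual polarisation. The results
we quote from \cite{BS} precede its Theorem~3.8 and do not depend on it.

\subsection{Embedded curves}
The following is contained in \cite[Lemma~2.6, Propositions~2.7
and~2.10]{BS} and \cite[Section~12.1]{BL}.

\begin{proposition}\label{prop:emb}
Let $C$ be a smooth curve of genus~$4$ on an abelian surface $A$. Then
$C$ defines a polarisation of type $(1,3)$, the kernel $K$ of $JC\to A$
is connected, and $\hat A\to JC$ is a polarised embedding. The surfaces
$\hat A$ and $K$ are complementary and both have type $(1,3)$.
Conversely, if the Jacobian of a smooth genus~$4$ curve $C$ contains a
surface $S$ of type $(1,3)$, then $C\to JC\to\hat S$ is an embedding.
\end{proposition}

\begin{definition}
The \emph{partner} of $A$ with respect to $C$ is $B=\hat K$.
\end{definition}
Thus $C$ also embeds in $B$, the kernel of $JC\to B$ is $\hat A$, and
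$A$ is the partner of $B$.

Let $(A,H)$ be any surface of type $(1,3)$. For each of the sixteen
symmetric line bundles $L$ of class $H$, the eigenspaces of $(-1)$ on
$H^0(L)$ have dimensions $1$ and~$2$. The divisor given by the first has
odd multiplicity at exactly ten points of $A[2]$, and those given by the
second at exactly six \cite[Propositions~2.5 and~3.3]{BS}. The sixteen
divisors of the first kind are the \emph{theta divisors}. They are the
translates by $A[2]$ of any one of them, denoted $C_A$. The function
$v\mapsto\mult_vC_A \bmod 2$ on $A[2]$ is, up to a constant, a quadratic
form whose bilinear form is the commutator pairing of $L^2$
\cite[Section~4.7]{BL}. This pairing is nondegenerate on $A[2]$.

\subsection{Tetrads}
A \emph{duad} is a two-element subset of $\{1,\dots,6\}$ and a
\emph{syntheme} is a partition into three duads. We identify them with
transpositions and triple transpositions in $S_6$. Let $\Omega$ be the
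set of the ten partitions into two triples. We also regard its elements
as \emph{balanced} sign vectors, that is $\epsilon\in\{\pm1\}^6$ with
$\sum\epsilon_i=0$, taken up to sign. For a duad $ij$ and a syntheme
$\lambda$ put
\[
T_{ij}=\{\epsilon\in\Omega\mid\epsilon_i=\epsilon_j\},\qquad
T_\lambda=\{\epsilon\in\Omega\mid\epsilon_k=-\epsilon_l
\text{ for all }kl\in\lambda\}.
\]
These thirty sets have four elements each, and we call them
\emph{tetrads}.

Let $V\cong\FF_2^8$ be the space of even subsets of $\Omega$ modulo
complements, with the symplectic form $|S\cap S'|\bmod 2$. If the
Weierstrass points of a hyperelliptic genus~$4$ curve $C$ are labelled
by $\Omega$, then $V$ is $JC[2]$ with its Weil pairing.

\begin{lemma}\label{lem:tetrads}
\begin{itemize}
\item[(i)] $|T_\lambda\cap T_{ij}|$ is $0$ if $ij\in\lambda$ and $2$
otherwise. Distinct $T_\lambda,T_\mu$ have two common elements if
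$\lambda,\mu$ share a duad, and one otherwise. Distinct $T_{ij},T_{kl}$
have two common elements if the duads are disjoint, and one otherwise.
\item[(ii)] The $T_\lambda$ are the nonzero vectors of a subspace
$V_s\subset V$, and the $T_{ij}$ are the nonzero vectors of
$V_d=V_s^\perp$.
\item[(iii)] A permutation of the duads that preserves disjointness
comes from $S_6$. So does a permutation of $\Omega$ that preserves
$V_s$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) is immediate. The two families are therefore orthogonal in $V$, and
each consists of fifteen distinct nonzero vectors. Since $\dim V=8$,
this gives (ii). In (iii), the first permutation permutes the sets of
five pairwise intersecting duads, which correspond to the six indices.
The second permutes the $T_{ij}$ by (ii), and does so through $S_6$ by
(i). Finally, every point of $\Omega$ is of the form $T_{ij}\cap T_{ik}$.
\end{proof}

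The set $\Omega_{ij}=\Omega\setminus T_{ij}$ is the union of three
pairs, the orbits of $(ij)$. The three $T_\lambda$ with $ij\in\lambda$
are the unions of two of these pairs. In general, if $T,T'$ are disjoint
tetrads, the other two tetrads disjoint from $T'$ cut $T$ into two
pairs. For example, $T_{ij}$ splits $T_\lambda$ into orbits of $(ij)$,
and $T_{12|34|56}$ splits $T_{12}$ into $\{123,124\}$ and $\{125,126\}$.
So the three splittings of $T$ are indexed by the three tetrads disjoint
from $T$, by a rule that treats the two families alike.

For distinct $\alpha_1,\dots,\alpha_4\in\PP^1$ write
$\alpha_{kl}=\alpha_k-\alpha_l$. Their \emph{cross-ratio} $r$ is defined
by
\[
(\alpha_{12}\alpha_{34}:\alpha_{13}\alpha_{42}:\alpha_{14}\alpha_{23})
=(1:r-1:-r).
\]
We call the left-hand side the \emph{cross-ratio triple}. With its
entries indexed by the three splittings, it does not depend on the order
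of the points.

\subsection{Lines in $\PP^3$}\label{subsect:lines}
We recall some classical line geometry: see \cite{BN,E}. Denote the
Pl\"ucker coordinates with indices $01,02,03,23,31,12$ by
$\xi_1,\xi_2,\xi_3,\eta_1,\eta_2,\eta_3$. The \emph{Klein coordinates}
$x_1,\dots,x_6$ are defined by
\[
\xi_k=x_{2k-1}+\ii x_{2k},\qquad \eta_k=x_{2k-1}-\ii x_{2k}.
\]
Lines correspond to the points of $\sum x_i^2=0$, and $x$ meets $x'$ if
and only if $x\cdot x'=0$. This identifies $\mathrm{PGL}_4$ with
$\mathrm{SO}_6/\pm1$. For a line $\ell$ with coordinates $x$, the quadric
in $\PP(x^\perp/x)$ is $\ell\times\ell^*$, where $\ell^*$ is the pencil of
planes through $\ell$. A line meeting $\ell$ is sent to the common point
and the common plane.

We multiply and divide vectors coordinatewise, and call a sign vector
even or odd according to its number of minus signs. The polarity with
respect to $\sum z_n^2$ acts on lines by $x\mapsto\epsilon^0x$, where
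$\epsilon^0=(1,-1,1,-1,1,-1)$.

The Heisenberg group $G\cong(\ZZ/2)^4\subset\mathrm{PGL}_4$ is generated
by the double transpositions and the even sign changes of
$z_0,\dots,z_3$. It acts on the $x_i$ by even sign changes. The
commutator pairing of the changes on index sets $S,S'$ is
$(-1)^{|S\cap S'|}$. The normaliser $N$ of $G$ consists of the signed
permutations of the $x_i$ of determinant~$1$, so $N/G=S_6$.

The invariant quartics are
\begin{equation}\label{eq:F}
F=a\Phi_0+b_1\Phi_1+b_2\Phi_2+b_3\Phi_3+c\Phi_4,
\end{equation}
where $\Phi_0=\sum z_n^4$, $\Phi_4=z_0z_1z_2z_3$, and
$\Phi_k=z_0^2z_k^2+z_l^2z_m^2$ for $\{k,l,m\}=\{1,2,3\}$. Maschke's
quartics
\begin{align*}
t_1&=\Phi_0-6\Phi_1-6\Phi_2-6\Phi_3,&
t_2&=\Phi_0-6\Phi_1+6\Phi_2+6\Phi_3,\\
t_3&=\Phi_0+6\Phi_1-6\Phi_2+6\Phi_3,&
t_4&=\Phi_0+6\Phi_1+6\Phi_2-6\Phi_3,\\
t_5&=-2\Phi_0+24\Phi_4,& t_6&=-2\Phi_0-24\Phi_4
\end{align*}
have sum zero, and $N$ permutes them up to a common factor \cite{Ma}. We
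have $24F=\sum w_jt_j$ and $\sum w_j=0$, where
\begin{equation}\label{eq:w}
\begin{split}
w=\big(&2a-b_1-b_2-b_3,\ 2a-b_1+b_2+b_3,\ 2a+b_1-b_2+b_3,\\
&2a+b_1+b_2-b_3,\ -4a+\tfrac c2,\ -4a-\tfrac c2\big).
\end{split}
\end{equation}
The action on the $t_j$ defines a homomorphism $\phi\colon S_6\to S_6$.
The elements $z_0\mapsto-z_0$ and $z_0\leftrightarrow z_1$ of $N$ show
that
\begin{equation}\label{eq:phi}
\phi(12|34|56)=(56),\qquad \phi(12|36|45)=(34).
\end{equation}
So $\phi$ is an outer automorphism. It takes synthemes to duads. Two
distinct synthemes share a duad exactly when they commute, that is, when
their images are disjoint. We write $w_\lambda=w_j+w_k$ if
$\phi(\lambda)=(jk)$.

\begin{lemma}\label{lem:cr}
Let $q_1,\dots,q_4$ be pairwise skew lines meeting the line $x$, and put
$g_{kl}=q_k\cdot q_l$. Let $r$ and $r^*$ be the cross-ratios of the four
common points and of the four common planes. Then, for any $n$ with
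$x\cdot n\ne0$,
\[
rr^*=\frac{g_{14}g_{23}}{g_{12}g_{34}},\quad
(1-r)(1-r^*)=\frac{g_{13}g_{24}}{g_{12}g_{34}},\quad
r-r^*=\frac{\ii\det(x,n,q_1,q_2,q_3,q_4)}{(x\cdot n)\,g_{12}g_{34}}.
\]
\end{lemma}
\begin{proof}
The right-hand sides are independent of $n$. They are unchanged by
$\mathrm{SL}_4$, by rescaling, and by adding multiples of $x$ to the
$q_k$. So, in a basis $e_0,\dots,e_3$ of $\CC^4$, we may take
$x=2e_0\wedge e_1=(1,-\ii,0,0,0,0)$, $n=(1,0,\dots,0)$ and
$q_k=(e_0+\alpha_ke_1)\wedge(e_2+\beta_ke_3)$. Then $r,r^*$ are the
cross-ratios of the $\alpha_k$ and the $\beta_k$, and
$g_{kl}=-\frac12\alpha_{kl}\beta_{kl}$. The determinant is
\[
-\tfrac{\ii}{4}\det(1,\alpha_k,\beta_k,\alpha_k\beta_k)_k
=-\tfrac{\ii}{4}(\alpha_{12}\alpha_{34}\beta_{14}\beta_{23}
-\alpha_{14}\alpha_{23}\beta_{12}\beta_{34}),
\]
and the formulae follow.
\end{proof}

\section{$(1,3)$ theta divisors and their Jacobians}\label{sect:main}

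\subsection{Smooth theta divisors}
Let $\cA^\circ\subset\cA_{(1,3)}$ be the set of surfaces $(A,H)$ that
contain no elliptic curve $E$ with $H\cdot E\le2$. It is the complement
of the Humbert surfaces of product and bielliptic surfaces studied in
\cite{HNS}.

\begin{theorem}\label{thm:exist}
A $(1,3)$-polarised surface $(A,H)$ contains a smooth hyperelliptic
curve of class $H$ if and only if it belongs to $\cA^\circ$. Every such
curve is a translate of $C_A$.
\end{theorem}
\begin{proof}
Let $C$ be such a curve, translated so that $0$ is a Weierstrass point.
The embedding factors through $JC$, so $(-1)$ induces the hyperelliptic
involution. Thus $C$ is symmetric and contains exactly ten points of
$A[2]$, so it is a theta divisor. For an elliptic curve $E\subset A$, the
map $C\to A/E$ has degree $H\cdot E$ and sends these ten points into
$(A/E)[2]$. Hence $10\le4H\cdot E$.

Conversely, let $A\in\cA^\circ$, and suppose that $C_A=D_1+D_2$ with
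$D_i>0$. If both $D_i^2$ were positive, the Hodge index theorem would
give $H^2\ge8$. So $C_A$ has an elliptic component $E$. From
$0\le(C_A-E)^2=6-2H\cdot E$ we get $H\cdot E=3$. Then $C_A-E$ has square
$0$ and degree~$3$, so it is a single elliptic curve. But two elliptic
curves contain at most eight points of $A[2]$.

So $C_A$ is integral, of arithmetic genus~$4$. At each of its ten points
of odd multiplicity in $A[2]$, some branch is preserved by $(-1)$. Hence
the normalisation has an involution with at least ten fixed points. By
the Hurwitz formula it has genus~$4$ and rational quotient, so $C_A$ is
smooth and hyperelliptic.
\end{proof}

In particular, for $A\in\cA^\circ$ the partner $\sigma A$ with respect
to $C_A$ is again in $\cA^\circ$, and $\sigma$ is an involution of
$\cA^\circ$. Duality also preserves $\cA^\circ$, because an elliptic
curve $E\subset A$ has the same degree as $\widehat{A/E}\subset\hat A$.

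\subsection{Kummer surfaces}
This subsection and Proposition~\ref{prop:moduli} are essentially due to
\cite{Na,BN,HNS}. We give proofs because we need the statements at every
point of $\cA^\circ$.

For $x\in\CC^6$ put $u_i=x_i^2$ and $y=x_1\cdots x_6$. For $k=1,2,3$ put
\[
s_k=u_{2k-1}+u_{2k},\qquad d_k=u_{2k-1}-u_{2k},\qquad
p_k=u_{2k-1}u_{2k}.
\]
Define
\[
M=\Big\{x\in\PP^5\ \Big|\ y\ne0,\ \sum u_i=\sum u_i^{-1}=0,\
u_i+u_j\ne0\text{ for }i\ne j\Big\},\qquad \bM=M/G.
\]
The two equations can be written $\sum s_k=\sum s_k/p_k=0$. They say
that
\begin{equation}\label{eq:sextic}
\prod(t-u_i)=t^6+c_2t^4+c_3t^3+c_4t^2+c_6 .
\end{equation}
The inequalities say that $c_3c_6\ne0$. Indeed, two opposite nonzero
roots force $c_3=0$, and then all the roots fall into opposite pairs.

The formulae $\tau x=\epsilon^0x$ and $\delta x=\epsilon^0/x$ define
involutions of $\bM$ that commute with each other and with $S_6=N/G$.
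The points of $\bM$ with the same $u\in\PP^5$ as $x$ are $x$ and
$\tau x$. We write $u\sim u'$ if $u$ and $u'$ agree up to order and a
common factor. For general $x$ we have $u\not\sim1/u$, as one sees by
taking $c_2=0\ne c_4$ and using the next lemma.

\begin{lemma}\label{lem:M}
$\bM$ is a smooth connected threefold, and $\delta$ has no fixed point
on it.
\end{lemma}
\begin{proof}
The group $G$ acts freely on $M$. At a singular point of $M$, or a fixed
point of $\delta$, all the $u_i^2$ would be equal. As $\sum u_i=0$, some
$u_i+u_j$ would then vanish.

Let $e_1,\dots,e_4$ be the elementary symmetric functions of
$u_3,\dots,u_6$. Then $s_1=-e_1$, $p_1=e_1e_4/e_3$ and $y^2=p_1e_4$. So
the map $(u_3:\dots:u_6)\colon\bM\to\PP^3$ has finite fibres, and its
generic fibre is obtained by adjoining square roots of $e_1e_3$ and
$e_1e_3-4e_4$. Neither of these is a square, and nor is their product.
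Hence $\bM$ is irreducible.
\end{proof}

Let $A\in\cA^\circ$, and let $\tilde A$ be its blow-up in $A[2]$, with
exceptional curves $\tilde E_v$. Let $\pi\colon\tilde A\to X$ be the
quotient by $(-1)$ and put $E_v=\pi(\tilde E_v)$. The theta divisors give
sixteen smooth rational curves $\ell_v\subset X$. The odd sections of
$\cO_A(2C_A)$ are the sections of a class $h$ on $X$ with
$\pi^*h=2H-\sum\tilde E_v$.

\begin{proposition}\label{prop:kummer}
The class $h$ embeds $X$ as a smooth quartic. In suitable coordinates
$A[2]$ acts as $G$ and $X$ has an equation \eqref{eq:F}. There is
$x\in M$ such that the $\ell_v$ are the lines $\epsilon x$ with
$\epsilon$ even, and the $E_v$ are the lines $\epsilon/x$ with
$\epsilon$ odd.
\end{proposition}
\begin{proof}
Pulling back to $\tilde A$ gives
\[
h^2=4,\qquad h\cdot E_v=h\cdot\ell_v=1,\qquad 8h=\sum E_v+\sum\ell_v .
\]
Intersecting the last equation with $\ell_v$ shows that the $\ell_v$ are
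disjoint. Since $C_A$ is ample, every other curve meets one of these
$32$ curves, so $h$ is ample.

By \cite{SD}, an ample class of square~$4$ on a K3 surface is very ample
unless there is an irreducible curve $R$ with $R^2=0$ and $h\cdot R\le2$.
Given such a curve, write $\pi^*R=D-\sum m_v\tilde E_v$ and
$m=\sum m_v$. Then $m_v=R\cdot E_v\ge0$ and
\[
m\le8h\cdot R\le16,\qquad D^2=\sum m_v^2,\qquad H\cdot D=h\cdot R+m/2.
\]
The Hodge index theorem gives $6m\le6D^2\le(2+m/2)^2$. As $m$ is even,
it is $0$ or $16$, and in the second case $H\cdot D=10$ and $D^2=16$. So
$D$ or $2H-D$ has square $0$ and degree $1$ or~$2$. Such a class is a
multiple of an elliptic curve, which contradicts $A\in\cA^\circ$.

The commutator pairing on $A[2]$ is nondegenerate, so we may assume that
$A[2]$ acts as $G$. Translations preserve the $2$-form of $X$ and the
generators of $G$ have determinant~$1$, so the equation of $X$ is
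invariant.

Let $x,x'$ be the coordinates of $\ell_0,E_0$. The line $\epsilon x'$
meets $x$ for ten elements $\epsilon\in G$, which form a level set of a
quadratic form for the commutator pairing. There are sixteen such
ten-element sets, namely
$\{\epsilon\mid\epsilon\epsilon'\text{ is balanced}\}$ with $\epsilon'$
odd. So for some odd $\epsilon'$, the vector $\epsilon'xx'$ is orthogonal
to all balanced vectors, and is therefore a multiple of $(1,\dots,1)$.
It is nonzero because some $E_v$ misses $\ell_0$. Thus $x'=\epsilon'/x$,
and $x\cdot x=x'\cdot x'=0$ are the equations of $M$. Disjointness of the
$\ell_v$ gives $u_i+u_j\ne0$.
\end{proof}

The surface $A$ determines $x$ up to $N$. Conversely, $x$ determines the
$32$ lines, hence $X$ by B\'ezout's theorem. It therefore determines the
double cover branched along $\sum E_v$, and the curve $C_A$. We write
$A=A_x$.

\subsection{Branch points}
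For any $x\in M$, the ten lines $\epsilon/x$ with $\epsilon\in\Omega$ are
pairwise skew and meet the line $x$. Let $P(x)$ be the ten intersection
points, labelled by $\Omega$ and taken up to projective equivalence. Let
$C_x$ be the double cover of the line branched at them. Applying the
polarity shows that the ten common planes form the configuration
$P(\tau x)$.

If $A=A_x$ then $C_A=C_x$, and in $JC_x[2]=V$ we have
\begin{equation}\label{eq:torsion}
K[2]=V_s,\qquad \hat A[2]=V_d.
\end{equation}
Indeed, the lines indexed by $T_\lambda$ form an orbit of a subgroup of
order~$4$ of $G$, so the corresponding points of $A[2]$ have sum zero.
This gives the first equality, and the second follows by orthogonality.

\begin{lemma}\label{lem:P}
Let $x\in M$.
\begin{itemize}
\item[(i)] The cross-ratio triple of $P(x)$ on $T_\lambda$ is
$(u_i^{-1}+u_j^{-1})_{ij\in\lambda}$.
\item[(ii)] The points $123,124,125,126$ of $P(x)$ and of $P(\tau x)$
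have cross-ratios
\[
r=\frac{u_3u_5+u_4u_6-\ii yd_1/p_1}{s_2s_3},\qquad
r^*=\frac{u_3u_5+u_4u_6+\ii yd_1/p_1}{s_2s_3}.
\]
\item[(iii)] $P(x)$ determines $x\in\bM$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i) we may take $\lambda=12|34|56$. The four lines are
\[
v_1+v_2+v_3,\quad -v_1+v_2+v_3,\quad v_1-v_2+v_3,\quad v_1+v_2-v_3,
\]
where the $v_k$ are orthogonal, with $v_k\cdot v_k=\nu_k=s_k/p_k$ and
$\sum\nu_k=0$. These four vectors are dependent, so Lemma~\ref{lem:cr}
gives $r=r^*$, $r^2=\nu_3^2/\nu_1^2$ and $(1-r)^2=\nu_2^2/\nu_1^2$. Hence
the triple is $(\nu_1:\nu_2:\nu_3)$.

In (ii), the lines labelled $12k$ and $12l$ have product
$-2(u_k^{-1}+u_l^{-1})$. The first two formulae of Lemma~\ref{lem:cr}
give $r+r^*=2(u_3u_5+u_4u_6)/(s_2s_3)$. For $n=(1,0,\dots,0)$, the
determinant divided by $x\cdot n$ is
\[
-\frac1y\begin{vmatrix}
u_2&u_3&u_4&u_5&u_6\\ 1&1&-1&-1&-1\\ 1&-1&1&-1&-1\\
1&-1&-1&1&-1\\ 1&-1&-1&-1&1
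\end{vmatrix}
=\frac{16u_2+8(s_2+s_3)}{y}=-\frac{8d_1}{y}.
\]
Since $y^2=p_1p_2p_3$, we get $r-r^*=-2\ii yd_1/(p_1s_2s_3)$.

By (i), $P(x)$ determines the fifteen sums $u_i^{-1}+u_j^{-1}$ up to a
common factor, and so determines $u$. After renumbering we have
$d_1\ne0$, and then (ii) distinguishes $x$ from $\tau x$.
\end{proof}

\begin{proposition}\label{prop:moduli}
Every $x\in M$ comes from a surface, so $x\mapsto A_x$ is a bijection
$\bM/S_6\to\cA^\circ$. Under it $\delta$ corresponds to duality.
\end{proposition}
\begin{proof}
Locally $x$ is a holomorphic function of the period matrix of $A$, with
countable fibres. So some open set $U\subset\bM$ parametrises a family
of surfaces $A_x$. On the universal cover of $\bM$ the lattice
$H_1(C_x,\ZZ)$ is constant, and over a small ball lying above $U$ the
kernels $K$ define a fixed sublattice. The condition that it span a
complex subtorus is analytic, so it holds everywhere by
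Lemma~\ref{lem:M}.

By Proposition~\ref{prop:emb}, every $C_x$ therefore embeds in a surface
for which $K[2]=V_s$. This surface is some $A_{x'}$. By
\eqref{eq:torsion} and Lemma~\ref{lem:tetrads}(iii), we can change $x'$
by $S_6$ so that $P(x')=P(x)$. Then $x'=x$ in $\bM$.

Replacing $x$ by $\delta x$ exchanges the two sets of lines and keeps
$X$. The two double covers are known to be dual: see \cite{BN,GH}. Here
is the argument. For very general $A=A_x$, the transcendental lattices of
$A$ and $A_{\delta x}$ are Hodge isometric, since the Kummer surfaces
agree. Their discriminant group is $\ZZ/6$, whose only automorphisms are
$\pm1$, so the isometry extends to the integral second cohomology. By
Shioda's theorem \cite{Sh}, $A_{\delta x}$ is then $A$ or $\hat A$. It is
not $A$, because $u\not\sim1/u$. The statement for all $A$ follows by
continuity of $\cA^\circ\to\bM/S_6$.
\end{proof}

\begin{theorem}\label{thm:ten}
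For a smooth hyperelliptic curve $C$ of genus~$4$ the following are
equivalent.
\begin{itemize}
\item[(i)] $C$ embeds in some abelian surface.
\item[(ii)] $C\cong C_x$ for some $x\in M$.
\item[(iii)] The branch points can be labelled by $\Omega$ so that the
fifteen binary quartics $f_\lambda$ with zero sets $T_\lambda$ do not
span the space of all binary quartics.
\end{itemize}
\end{theorem}
\begin{proof}
We have seen that (i) and (ii) are equivalent. Assume (ii), and let
$\ell\subset X$ be the line $x$. As $X$ is a smooth quartic, its tangent
planes define a map $\ell\to\ell^*$ of degree~$3$. The graph is a
nonplanar quartic curve in $\PP(x^\perp/x)$ through the ten points
$\epsilon/x$. The four points indexed by $T_\lambda$ are coplanar. So
every $f_\lambda$ is the restriction of a linear form on $x^\perp/x$,
which gives (iii).

Assume (iii), and let $\Pi$ be a $4$-dimensional space of quartics
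containing the $f_\lambda$. It has no base point, so it defines a map
$\PP^1\to\PP^3$ whose image $\Gamma$ lies in no plane. Let
$q_\epsilon\in\Pi^*$ be evaluation at the point labelled $\epsilon$. Any
five of the $q_\epsilon$ span $\Pi^*$, so they satisfy exactly one linear
relation. The four indexed by $T_\lambda$ annihilate $f_\lambda$, so they
too satisfy exactly one relation, $\rho_\lambda$.

All four coefficients of $\rho_\lambda$ are nonzero. For suppose that it
involves $\epsilon$ but not $\epsilon'\in T_\lambda$. Choose
$ij\in\lambda$ so that $\{\epsilon,\epsilon'\}$ is one of the pairs of
$\Omega_{ij}$, and let $T_\mu$ be the union of the other two pairs. Then
$\rho_\lambda$ and $\rho_\mu$ are independent relations among five
vectors.

Fix a sign vector representing each element of $\Omega$. These ten
vectors span $Z=\{z\in\CC^6\mid\sum z_i=0\}$, and satisfy a relation
$\rho^0_\lambda$ with coefficients $\pm1$ on each $T_\lambda$. We claim
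that the $q_\epsilon$ can be rescaled to satisfy all the
$\rho_\lambda^0$.

On $\Omega_{ij}$ the space of relations has dimension~$2$. So the three
$\rho_\lambda$ with $ij\in\lambda$ can be written $R_1-R_2$, $R_2-R_3$,
$R_3-R_1$, with the $R_k$ supported on the three pairs. The same is true
of the $\rho^0_\lambda$. Hence a rescaling exists on $\Omega_{ij}$, and
the ratio of its values at $\epsilon,\epsilon'$ is determined by
$\rho_\lambda$ for any $T_\lambda\subset\Omega_{ij}$ containing both.
This ratio is independent of $ij$, because two tetrads $T_\lambda,T_\mu$
containing $\epsilon,\epsilon'$ lie in a common $\Omega_{kl}$ by
Lemma~\ref{lem:tetrads}(i). Moreover, any three points lie in a common
$\Omega_{kl}$: two of the partitions are obtained from the third by
single swaps, and we take $k,l$ on opposite sides, moved by neither
swap. So the ratios are multiplicative on every triple, and the claim
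follows.

The $\rho^0_\lambda$ span the $5$-dimensional space of relations among
the ten sign vectors. Indeed, if $\epsilon^{ij}$ is obtained from
$\epsilon=(1,1,1,-1,-1,-1)$ by swapping $i\le3$ with $j\ge4$, then six of
them read $\sum_i\epsilon^{i,j(i)}=\epsilon$, for bijections
$i\mapsto j(i)$, and the $3\times3$ permutation matrices span a space of
dimension~$5$. Therefore $\Pi^*=Z/\CC u$ for some nonzero $u\in Z$, and
$q_\epsilon$ is the class of $\epsilon$.

The ten sign vectors impose independent conditions on quadratic forms,
since the matrix $((\epsilon\cdot\epsilon')^2)$, with $36$ on the
diagonal and $4$ elsewhere, is invertible. So the forms on $Z$ vanishing
on them are the $\sum\gamma_iz_i^2$ with $\sum\gamma_i=0$. Such a form
descends to $Z/\CC u$ exactly when $\gamma_iu_i$ is independent of $i$.
It then vanishes on $\Gamma$, as it pulls back to an octic with ten
zeros. Conversely, $\Gamma$ lies on some quadric, because the space of
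octics has dimension~$9$. Every quadric containing $\Gamma$ has rank at
least~$3$.

If some $u_i$ vanished, such a quadric would have $\gamma_ju_j=0$ for
all $j$ and at least three nonzero $\gamma_j$. Then, say, $u_1=u_2=0$,
and $\Gamma$ would lie on $z_1^2-z_2^2$, which has rank~$2$. So no $u_i$
vanishes, the quadric is unique, with $\gamma=1/u$, and
$\sum u_i^{-1}=0$. Choose $x_i=\sqrt{u_i}$. The map $z\mapsto z/x$
identifies $Z/\CC u$ with $x^\perp/x$, the quadric with
$\ell\times\ell^*$, and $q_\epsilon$ with $\epsilon/x$.

If some $u_i+u_j$ vanished, then by \eqref{eq:sextic} this would happen
for all three duads of a syntheme $\lambda$. The $q_\epsilon$ with
$\epsilon\in T_\lambda$ would span an isotropic subspace, of dimension at
most~$2$, whereas they satisfy only one relation. So $x\in M$.

Finally, the degrees of $\PP^1\to\ell$ and $\PP^1\to\ell^*$ are positive
and have sum~$4$. They are not both $2$, since $\Gamma$ lies on only one
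quadric. So one of these maps is an isomorphism, and the branch locus is
$P(x)$ or $P(\tau x)$.
\end{proof}

\subsection{The complementary surface}
Let $w(x)\in\PP^5$ be the coefficients \eqref{eq:w} of the Kummer quartic
of $A_x$. Up to $\sim$, both $u(x)$ and $w(x)$ depend only on $A=A_x$, and
we also write $u(A)$ and $w(A)$.

\begin{lemma}\label{lem:quartic}
The Kummer quartic of $A_x$ is \eqref{eq:F} with
\begin{equation}\label{eq:abc}
a=s_1s_2s_3,\qquad b_k=2s_k\Big(d_ld_m+\frac{2\ii yd_k}{p_k}\Big),\qquad
c=8\ii ys_2s_3\Big(\frac1{p_3}-\frac1{p_2}\Big),
\end{equation}
where $\{k,l,m\}=\{1,2,3\}$. The cross-ratio triple of $P(\tau x)$ on
$T_{ij}$ is $(w_\lambda(x))_{\lambda\ni ij}$.
\end{lemma}
\begin{proof}
The line $x$ contains the points $Q=(0,\xi_1,\xi_2,\xi_3)$ and
$Q'=(-\xi_1,0,\eta_3,-\eta_2)$. The vanishing of $F(Q)$, and of the
derivative at $Q$ towards $Q'$ multiplied by $\eta_2\eta_3$, gives
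\begin{gather*}
a\sum\xi_k^4+b_1\xi_2^2\xi_3^2+b_2\xi_1^2\xi_3^2+b_3\xi_1^2\xi_2^2=0,\\
cs_2s_3\xi_1^2=s_2\eta_3^2(4a\xi_2^2+2b_1\xi_3^2+2b_3\xi_1^2)
-s_3\eta_2^2(4a\xi_3^2+2b_1\xi_2^2+2b_2\xi_1^2).
\end{gather*}
These hold for every line of $Gx$. So we may substitute
$\xi_k^2,\eta_k^2=d_k\pm2\ii\chi_kx_{2k-1}x_{2k}$, for any signs $\chi_k$
with $\chi_1\chi_2\chi_3=1$. Taking the coefficient of the character
$\chi_1=\chi_2\chi_3$ we obtain
\begin{gather}
2ad_1+2\ii yb_1/p_1+b_2d_3+b_3d_2=0,\label{eq:lin}\\
cs_2s_3=-8\ii ya(s_2-s_3)/p_1+2(b_3s_2d_3-b_2s_3d_2).\label{eq:linc}
\end{gather}
Equation \eqref{eq:lin} and its two cyclic permutations determine the
$b_k$ from $a$ when $d_1=d_2=d_3=0$. This happens at
$u=(1,1,\omega,\omega,\omega^2,\omega^2)$, with $\omega$ a primitive cube
root of unity, so they do so for general $x$. With the values
\eqref{eq:abc}, and using $d_k^2=s_k^2-4p_k$, the left-hand side of
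\eqref{eq:lin} is
\[
2d_1s_2s_3\sum s_k+(4\ii yd_2d_3-8d_1p_2p_3)\sum s_k/p_k=0.
\]
Then \eqref{eq:linc} gives
$c=8\ii y\big(s_3^2/p_3-s_2^2/p_2-(s_2-s_3)s_1/p_1\big)$, which is the
stated value because $\sum s_k/p_k=0$. So the nonzero quartic
\eqref{eq:abc} contains the $32$ lines for general $x$, and hence for all
$x$.

By Lemma~\ref{lem:P}(ii) and \eqref{eq:w},
\[
r^*=\frac{2a+b_1}{4a}=-\frac{w_3+w_4}{w_5+w_6}.
\]
In view of \eqref{eq:phi} this is the last assertion for $T_{12}$. The
other cases follow by applying~$N$.
\end{proof}

We can now identify the partner.

\begin{theorem}\label{thm:main}
Let $A=A_x$ be any surface in $\cA^\circ$ and let $B=\sigma A$ be its
partner.
\begin{itemize}
\item[(i)] There is a permutation $\kappa$ of $\Omega$, independent of
$x$ and exchanging the two families of tetrads, such that $B=A_{x'}$ for
the unique $x'\in\bM$ with $P(x')=P(x)\circ\kappa$.
\item[(ii)] $w(B)\sim u(A)$ and $u(B)\sim w(A)$. Thus the Kummer quartic
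of $B$ is projectively equivalent to $\sum x_j^2t_j=0$, and $u(B)$ is
given by \eqref{eq:w} and \eqref{eq:abc}.
\item[(iii)] On $\cA^\circ$ we have $\sigma\delta\sigma=\tau$. The
involutions $\sigma$ and $\delta$ generate a dihedral group of order~$8$.
\end{itemize}
\end{theorem}
\begin{proof}
Choose $x'$ with $B=A_{x'}$. Since $C_B=C_A$, this gives a second
labelling of the Weierstrass points, whose tetrads we denote by $T'$.
Passing from $A$ to $B$ exchanges $K$ and $\hat A$. So by
\eqref{eq:torsion} the $T'_{jk}$ are the $T_\lambda$, and the $T'_\mu$ are
the $T_{ij}$.

By Lemma~\ref{lem:tetrads}(i), the resulting bijection
$\lambda\mapsto jk$ takes synthemes with a common duad to disjoint duads,
as does $\phi$. By Lemma~\ref{lem:tetrads}(iii) we can change $x'$ by
$S_6$ so that $T'_{\phi(\lambda)}=T_\lambda$ for all $\lambda$. This
condition determines the second labelling from the first, independently
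of $x$. Together with Lemma~\ref{lem:P}(iii) this proves (i), and shows
that $\sigma x=x'$ defines an injective map $\bM\to\bM$.

Now we compute the cross-ratio triple of $P(x)$ on $T_{ij}$ in two ways.
Its entries are indexed by the tetrads $T_\lambda=T'_{\phi(\lambda)}$
with $ij\in\lambda$. Write $\phi(\lambda)=(kl)$. By
Lemma~\ref{lem:quartic} the entries are $w_k(\tau x)+w_l(\tau x)$. By
Lemma~\ref{lem:P}(i), applied to $x'$, they are proportional to
$u_k(x')^{-1}+u_l(x')^{-1}$. Any two synthemes are joined by a chain in
which neighbours share a duad, so the factor of proportionality does not
depend on $ij$. Hence
\begin{equation}\label{eq:key}
1/u(\sigma x)=w(\tau x).
\end{equation}

We have $w\circ\delta=w$, and $\delta$ commutes with $\tau$. So
\eqref{eq:key} gives $u(\sigma\delta x)=u(\sigma x)$, and
$\sigma\delta x$ is either $\sigma x$ or $\tau\sigma x$. The first is
impossible, because $\sigma$ is injective and $\delta x\ne x$. Thus
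$\sigma\delta=\tau\sigma$.

On $\cA^\circ$ we have $\sigma^2=1$, so $\sigma\delta\sigma=\tau$ and
$(\sigma\delta)^2=\tau\delta$. This is an involution, and it is not the
identity because $u\not\sim1/u$ in general. That proves (iii). Finally,
\eqref{eq:key} gives
\[
w(\sigma A)\sim1/u(\sigma\tau\sigma A)=1/u(\delta A)\sim u(A),
\]
and exchanging $A$ and $B$ completes the proof of (ii).
\end{proof}

The description is effective: \eqref{eq:key} leaves two candidates for
$x'$, and Lemma~\ref{lem:P}(ii) selects one. As an example,
$u(A)=(1,1,\omega,\omega,\omega^2,\omega^2)$ gives $a=8$, $b_k=0$ and
$c=\pm32\sqrt3$. So $u(B)\sim(1,1,1,1,-2+\sqrt3,-2-\sqrt3)$, and $B$ is
neither $A$ nor $\hat A$.

\begin{theorem}\label{thm:four}
There are exactly four surfaces $A\in\cA^\circ$ whose partner is
isomorphic to $\hat A$. They are those for which, up to a common factor,
the $u_i$ are the roots of
\begin{equation}\label{eq:recip}
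t^6+et^4-ft^3+et^2+1
\end{equation}
with $(e,f^2)$ equal to $(-3,32)$, $(9,-32)$ or
$(-1\pm2\sqrt{-2},\,-32)$. For each of them $A\cong\hat A\cong B$.
\end{theorem}
\begin{proof}
Suppose that $\sigma A=\delta A$. Then $\sigma\delta A=A$, so
$\tau\delta A=A$. After scaling $x$, this means that $nx=1/x$ for a signed
permutation $n$ of determinant~$1$. If $\rho$ is the underlying
permutation, then $u_iu_{\rho(i)}=1$, and multiplying all the coordinates
gives $y^2=\operatorname{sgn}\rho$.

The indices in cycles of odd length are even in number. They all have
the same value $u_i=\pm1$, because $u_i+u_j\ne0$. Hence
$y^2=\prod u_i=1$ and $\rho$ is even. Not all cycles have odd length,
because $\sum u_i=0$. So $\rho$ has cycle type $(1,1,2,2)$ or $(4,2)$,
and up to $\sim$ the vector $u$ has one of the forms
\[
\text{(I)}\quad(1,1,\alpha,\alpha^{-1},\beta,\beta^{-1}),\qquad
\text{(II)}\quad(\alpha,\alpha^{-1},\alpha,\alpha^{-1},\beta,\beta^{-1}).
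\]

Now let $A$ be any surface of form (I) or (II). Since $u$ has a repeated
entry, $\tau A=A$, and $A$ is determined by $u$. Since $u\sim1/u$, also
$\delta A=A$. By Theorem~\ref{thm:main}, $B\cong\hat A$ if and only if
$w\sim u$.

In both forms $p_k=1$, $y=\pm1$ and $c=0$. The sextic is
\eqref{eq:recip} with $e=3+s_1s_2+s_2s_3+s_3s_1$ and $f=s_1s_2s_3$. If the
roots of two sextics \eqref{eq:recip} differ by a factor $\nu$, then
$e'=\nu^2e=\nu^4e$, so $e'=e$. Thus $e$ is an invariant for $\sim$.

In form (I) we have $s_1=2$, $d_1=0$ and $s_2+s_3=-2$. The number
$m=s_2s_3$ determines $u$, and $(e,f)=(m-1,2m)$. Formulae \eqref{eq:w}
and \eqref{eq:abc} give
\[
\tfrac14w=\big(m-d_2d_3\mp\ii y(s_2d_2+s_3d_3),\
m+d_2d_3\mp\ii y(s_2d_2-s_3d_3),\ -2m,\ -2m\big).
\]
Each of the first two pairs has product
$(s_2^2+d_3^2)(s_3^2+d_2^2)=4m^2$. So $w$ is again of form (I). As
$d_2^2d_3^2=m^2+8m$, its parameter is $(m^2-d_2^2d_3^2)/m^2=-8/m$. Hence
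$w\sim u$ if and only if $m^2=-8$.

In form (II) put $s=s_1=s_2$ and $d_3=2q$, so that $s_3=-2s$ and
$s^2=q^2+1$. The number $s^2$ determines $u$ up to $\sim$, and
$(e,f)=(3-3s^2,-2s^3)$. This time
\[
w_2=w_3=-8s(q+\ii y)^2,\qquad w_5=w_6=8s(q+\ii y)(q-\ii y).
\]
Since $w\sim u(B)$, we have $\sum w_j=\sum w_j^{-1}=0$ and
$w_2+w_5\ne0$, which force $w_1w_4=w_2w_5$. So $w$ is again of form (II),
with parameter $(w_2+w_5)^2/(w_2w_5)=4/s^2$. Hence $w\sim u$ if and only
if $s^2=\pm2$.

These are the four listed cases. They occur because $f\ne0$, and they
are distinct because the values of $e$ are.
\end{proof}

\begin{theorem}\label{thm:general}
For very general $A$ we have $\Hom(A,B)=0$, and the only surfaces
$A'\in\cA^\circ$ with $C_{A'}\cong C_A$ are $A$ and $B$.
\end{theorem}
\begin{proof}
For very general $x\in\bM$ we have $\End(A)=\ZZ$, and every endomorphism
of $JC_x$ remains holomorphic under parallel transport along any path in
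$\bM$. Suppose that $\Hom(\hat A,K)\ne0$. Then it is infinite cyclic, and
a generator $\psi$ is not divisible by~$2$.

Given $\rho\in S_6$, choose a path from $x$ to $\rho x$, which exists by
Lemma~\ref{lem:M}. Transport along it, followed by the isomorphism
$C_{\rho x}\cong C_x$, is an automorphism of $H_1(C_x,\ZZ)$. It preserves
the lattices of $\hat A$ and $K$, takes $\psi$ to $\pm\psi$, and acts on
$V$ as $\rho^{-1}$. So by \eqref{eq:torsion}, $\psi$ induces a nonzero
$S_6$-equivariant map $V_d\to V_s$. As $S_6$ is transitive on the nonzero
vectors of $V_d$, this is an equivariant bijection from duads to
synthemes. But a transposition fixes seven duads and only three
synthemes.

Hence $\Hom(A,B)=0$. Since $A$ is simple, $\hat A$ and $K$ are then the
only abelian surfaces in $JC_A$, and Proposition~\ref{prop:emb} gives the
last assertion.
\end{proof}

\begin{remark}
The proof of \cite[Theorem~3.8]{BS} uses an involution of $\PP^3$ that
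exchanges the two sets of sixteen lines. Such an involution would
preserve $X$ and induce an isomorphism $A\cong\hat A$, so for general $A$
there is none. The involution $\delta$ that does exchange them acts on
$\bM$, and does not come from $\PP^3$.
\end{remark}

\begin{remark}
The Nieto quintic $\sum u_i=\sum u_i^{-1}=0$ arises in \cite{BN} both from
the Klein coordinates of the lines and from the coefficients of the
quartics. Theorem~\ref{thm:main} explains this: the two maps from moduli
to the quintic differ by the partner involution, which realises the
outer automorphism of $S_6$ on $2$-torsion.
\end{remark}

Two questions about special surfaces are left open here. We have not
determined for which $A$ the partner is isogenous to $A$, nor for which
$A$ the Jacobian of $C_A$ contains a second pair of complementary
$(1,3)$-polarised surfaces.

\end{document}
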